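# Arc-Intersection Queries amid Plates in Three Dimensions in Square-Root Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be a set of $n$ *plates* in $\mathbb R^3$, that is, planar semi-algebraic regions of constant complexity. Agarwal, Aronov, Ezra, Katz and Sharir showed that intersection queries with algebraic arcs can be answered in $O^*(n^{2/3})$ time using $O^*(n^{4/3})$ storage. (The $O^*$ notation hides factors $n^\varepsilon$, for any $\varepsilon>0$.) Extra storage lowers their query exponent only by an amount that tends to zero as the arcs become more complex.

We show that $O^*(n^{3/2})$ storage suffices for detection, reporting and arc-shooting queries in $O^*(n^{1/2})$ time, whatever the shapes of the plates and arcs. This matches the best bound known for straight rays amid triangles. We also count intersections in $O^*(n^{3/5})$ time using $O^*(n^{7/5})$ storage, again for all shapes. For triangles, we reduce the storage needed for $O^*(n^{2/3})$ query time from $O^*(n^{11/9})$ to $O^*(n^{7/6})$.

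## 1 Introduction

In intersection searching, one stores a set of geometric objects so as to find quickly those that meet a query object. Here the stored objects are plates in $\mathbb R^3$, such as triangles or disks. The query is an algebraic arc, such as the trajectory of a point moving among flat obstacles. A query may ask whether the arc meets a plate (*detection*), which plates it meets (*reporting*), where it first meets one (*shooting*), or how many intersections there are (*counting*).

The standard solutions work in the parameter spaces of the objects, so their exponents deteriorate as the shapes become more complex. We are mainly interested in exponents that do not.

### 1.1 Related work

Write the intersection condition as a Boolean combination of polynomial inequalities. Following [1], let $t_o$ and $t_q$ bound the number of parameters of the plate and of the arc, respectively, that occur in any one inequality. We take both to be at least $3$.

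Ezra and Sharir [10] used polynomial partitioning to shoot straight rays amid triangles in $O^*(n^{1/2})$ time with $O^*(n^{3/2})$ storage. For arbitrary arcs and plates, Agarwal, Aronov, Ezra, Katz and Sharir [1, Theorem 2.1] obtained $O^*(n^{2/3})$ query time with $O^*(n^{4/3})$ storage. With storage $O^*(s)$, for $n\le s\le n^{t_q}$, their query time is [1, Theorem 5.1]

$$O^*\Big(\frac{n^{2-3/t_o}}{s^{1-2/t_o}}+\Big(\frac{n^{t_q}}{s}\Big)^{\frac{2}{3t_q-3}}\Big).\tag{1}$$

For every fixed polynomial $s$, the exponent of the second term tends to $2/3$ as $t_q$ grows. We know of no later improvement of these bounds. In the plane, Chan, Cheng and Zheng [9] count arc–arc intersections in $O^*(n^{1/2})$ time with $O^*(n^{3/2})$ storage, for arcs of any constant degree.

### 1.2 Our results

Our main result, Theorem 2.1, gives query time $O^*(n^{1/2})$ with storage $O^*(n^{3/2})$, under the same assumptions as [1]. Reporting takes additional time linear in the output size, and the bound for shooting is an expected bound.

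As a consequence, the second term of (1) disappears for $s\le n^{3/2}$, and it decreases for all $n^{3/2}\le s<n^{t_q}$ when $t_q>3$ (Theorem 4.1). In particular, intersections between $n$ arcs and $n$ plates can be detected in $O^*(n^{3/2})$ expected time. The exponent obtained from (1) for this task tends to $5/3$.

| Input | Queries | Storage | Query exponent in [1] | New exponent | Theorem |
|---|---|---|---|---|---|
| Plates | detect, report, shoot | $n^{3/2}$ | $\frac23-\frac1{3(t_q-1)}$ | $1/2$ | 2.1 |
| Plates | count | $n^{7/5}$ | $\ge\frac23-\frac4{15(t_q-1)}$ | $3/5$ | 5.2 |
| Plates | count | $n^{2}$ | $\frac23-\frac2{3(t_q-1)}$ | $1/2$ | 5.2 |
| Triangles | all four | $n$ | $4/5$ | $3/4$ | 6.2 |
| Triangles | all four | $n^{7/6}$ | $7/10$ | $2/3$ | 6.2 |

The first row is an improvement whenever $t_q>3$, and the next two whenever $t_q>5$. At storage exactly $n^{4/3}$, our shape-independent exponent is still $2/3$.

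As in [1, 10], we partition space and recurse on the plates whose boundaries enter a region. The bottleneck in [1] lies in the remaining, *wide*, plates, which are handled by three-dimensional range searching. We show that a wide piece of a plate has two sides, and that these sides are nested as its plane moves upward. Once we know on which side the arc starts, what remains is an emptiness query below the graph of a bivariate function. This takes only $O^*(n^{1/2})$ time.

Several ingredients come from earlier work.

- Labeling pieces by a cylindrical algebraic decomposition is due to [1]. That paper also uses a separation property of such cells, taken from [5], for segments [1, Lemma 8.1].
- Locating the origin first and then testing emptiness is how rays are shot amid hyperplanes in [4].
- The emptiness structure follows Matoušek [13] and Sharir and Shaul [17].
- Our counting structure lifts an arc to its tangent lines, in the spirit of the planar liftings in [9, 18].

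## 2 Intersection Searching with Arcs amid Plates

Plates are closed, and $h_\Delta$ denotes the plane of a plate $\Delta$. After a rotation, no such plane is vertical. Queries come from a fixed semi-algebraic family of partial maps $\sigma\colon\mathbb R\to\mathbb R^3$. An *arc* is the image $\sigma(J)$ of an interval $J$ on which $\sigma$ is continuous and injective. We allow $J$ to be open, half-open or a single point, so subarcs are arcs of the same complexity.

As in [1], operations on semi-algebraic sets of constant complexity take constant time, and $\mathcal T$ is in *general position*. This means that every plane contains $O(1)$ plates, and every line lies in the planes of $O(1)$ plates.

Call $\Delta$ *coplanar* with an arc $\gamma$ if $\gamma\cap h_\Delta$ is infinite. Only $O(1)$ plates are coplanar with $\gamma$. Indeed, $\gamma$ consists of $O(1)$ points and analytic subarcs, and a plane that meets such a subarc infinitely often contains it. Every other plate meets $\gamma$ in $O(1)$ points.

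### 2.1 Tools

We use five known facts.

**(A) Cells** [6]. A *cell* always means a cell of a cylindrical algebraic decomposition (CAD). A CAD of $\mathbb R^d$ compatible with $r$ sets of constant complexity has $r^{O(1)}$ cells, whose complexity is independent of $r$. A $k$-dimensional cell is homeomorphic to $\mathbb R^k$, and some coordinate projection, its *chart*, maps it injectively into $\mathbb R^k$. The projection of a cell to an initial set of coordinates is a cell, its *base*. Over the base, the fibers are connected and there is a continuous section. First-order definitions, and passing to connected components, preserve semi-algebraic families.

**(B) Nets** [12]. Let a semi-algebraic family of constant complexity define subsets of a finite set $X$. With probability at least $1/2$, a random sample of size $O(r\log r)$ hits each of these subsets that has more than $|X|/r$ elements.

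**(C) Partitions** [2, 11]. Let $\pi$ be a cell of dimension $k\ge2$. Let $m$ subsets of $\pi$, called *rims*, have constant complexity and dimension at most $k-2$. For any constant $D$, we can split $\pi$ in $O(m)$ expected time into $O(D^k)$ *rooms* and a *wall* of dimension less than $k$, so that:

- each room meets at most $m/D^2$ rims;
- each constant-complexity curve in $\pi$ splits into $O(D)$ subarcs, each lying in one room or in the wall.

The constants in $O(D^k)$ and $O(D)$ are independent of $D$. This is polynomial partitioning applied in the chart of $\pi$, and the wall is the zero set.

**(D) Canonical subsets.** Let $g(O,\gamma)$ be determined by the signs of $O(1)$ polynomials of constant degree. Suppose each involves at most $t_o$ parameters of the object $O$ and at most $t_q$ parameters of the query $\gamma$. Given $m$ objects and $1\le N\le m$, we can construct a family of *canonical subsets* with the following property. A query returns a partition of the objects into canonical subsets, each either *uniform* (the signs, and hence $g$, are constant on it) or *small* (of size at most $N$). There are two versions.

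- (a) The total size and expected construction time are $O^*(m)$, and a query takes $O^*((m/N)^{1-1/t_o})$ time.
- (b) The total size and expected construction time are $O^*(m(m/N)^{t_q-1})$, and a query takes $O^*(1)$ time.

These are the multi-level trees of [1, Appendix A], based on [14] and [2] respectively, cut off at size $N$ and with the next level attached for every sign. In (a), each level encloses its subsets in regions of constant complexity. It declares a subset uniform only if the signs are constant on the whole region.

**(E) Envelopes** [15, 16]. A *lower set* in $\mathbb R^3$ is a set closed under moving vertically down. For any $\eta>0$, the complement of the union of $r$ lower sets of constant complexity can be partitioned into $O(r^{2+\eta})$ semi-algebraic sets whose complexity is independent of $r$. This is the near-quadratic bound for envelopes of bivariate functions, followed by vertical decomposition of the maximization diagram. It is used in this form in [17, Section 3], and [3] gives a more general result. Degeneracies are handled by the usual perturbation [16, Section 7.3].

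### 2.2 The overall data structure

A *piece* of a cell $\pi\subseteq\mathbb R^3$ is a connected component of $h\cap\pi$, for a non-vertical plane $h$. Lemma 3.4 below stores $m$ pieces of $\pi$ in $O^*(m^{3/2})$ space and answers queries with arcs in $\pi$ in $O^*(m^{1/2})$ time.

For a cell $\pi$ of dimension $k$ and a set $X$ of at most $m$ plates, we build a structure $\Psi(\pi,X)$ for query arcs contained in $\pi$. The overall structure is $\Psi(\mathbb R^3,\mathcal T)$.

If $k\le1$, each plate meets $\pi$ in $O(1)$ intervals, and we use a standard structure for intervals.

Let $k\ge2$. If $k=2$, then $\pi$ lies in a surface of constant degree, so only $O(1)$ planes meet it in a two-dimensional set. We remove the $O(1)$ plates in these planes from $X$ and store them in a list. Now $\dim(h_\Delta\cap\pi)\le k-1$ for all $\Delta\in X$.

The *rim* of $\Delta$ is the boundary of $\Delta\cap\pi$ relative to $h_\Delta\cap\pi$. It has dimension at most $k-2$. Apply (C) to the rims, and let $X_\tau$ consist of the plates whose rims meet the room $\tau$. Using a CAD, decompose the rooms and the wall into $O(1)$ cells. We store three kinds of substructures.

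1. For each room $\tau$, we store $\Psi(\pi,X_\tau)$.
2. For each cell $\pi'$ in the wall, we store $\Psi(\pi',X)$.
3. For each cell $\pi'$ in a room $\tau$, consider the *wide* plates $\Delta\in X\setminus X_\tau$. The set $\Delta\cap\pi'$ is open and closed in $h_\Delta\cap\pi'$, so it is a union of $O(1)$ pieces of $\pi'$. We store all these pieces using Lemma 3.4.

In item 1 the cell $\pi$ stays the same, and in item 2 its dimension drops. Hence all cells have constant complexity, regardless of the depth of the recursion.

### 2.3 The query procedure

Given $\gamma\subseteq\pi$, we test the listed plates directly and split $\gamma$ into $O(D)$ subarcs as in (C). A subarc in a room $\tau$ is passed to $\Psi(\pi,X_\tau)$. Every subarc is also cut into $O(1)$ parts, each in a single cell $\pi'$, and each part is passed to the structure of item 2 or item 3. For every point $q\in\gamma$ and every plate, exactly one of these calls involves both. This proves correctness.

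Let $S_k(m)$ and $Q_k(m)$ bound the storage and query time for cells of dimension at most $k$. With $c$ independent of $D$,

$$\begin{aligned}S_k(m)&\le cD^3S_k(m/D^2)+O(S_{k-1}(m))+O^*(m^{3/2}),\\ Q_k(m)&\le cD\,Q_k(m/D^2)+O(Q_{k-1}(m))+O^*(m^{1/2}).\end{aligned}\tag{2}$$

Choose $D$ so that $cD^{-2\varepsilon}\le1/2$, first for $k=3$ and then for $k=2$. Induction on $k$ and $m$ gives $S_k(m)=O(m^{3/2+\varepsilon})$ and $Q_k(m)=O(m^{1/2+\varepsilon})$. The expected preprocessing time obeys the same recurrence as the storage.

In a reporting query, a plate that is not coplanar with $\gamma$ is reported $O(1)$ times. The $O(1)$ coplanar plates are reported $O(1)$ times per call, which is absorbed by $Q_3(n)$. We remove duplicates by marking.

For shooting with a closed arc we use Chan's randomized reduction [7]. Split $\mathcal T$ recursively into $b$ equal groups and build a detection structure for each group. Process the $b$ groups in random order. Recurse into a group only if it meets $\gamma$ strictly before the earliest hit found so far. The expected number of recursive calls is at most $1+\ln b$. For a large constant $b$, the overhead $(1+\ln b)^{\log_bn}$ is $O(n^\varepsilon)$. We have proved the following.

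**Theorem 2.1.** *Let $\mathcal T$ be a set of $n$ plates of constant complexity in general position in $\mathbb R^3$, and fix any family of algebraic arcs of constant complexity. In $O^*(n^{3/2})$ expected time we can build a structure of size $O^*(n^{3/2})$ that answers*

- *detection queries in $O^*(n^{1/2})$ time;*
- *reporting queries in $O^*(n^{1/2})+O(\kappa)$ time, where $\kappa$ is the output size;*
- *shooting queries in $O^*(n^{1/2})$ expected time.*

*The shapes of the plates and arcs affect only the constant factors.*

## 3 Handling Wide Plates

Fix a cell $\pi\subseteq\mathbb R^3$. For $\xi=(a,b,c)$, put $f_\xi(x,y,z)=z-ax-by-c$, and let $h_\xi$ be the plane $f_\xi=0$.

### 3.1 Labeling the pieces

Take a CAD of $(a,b,c,x,y,z)$-space compatible with the set $\{(\xi,q):q\in\pi\cap h_\xi\}$. A *label* is a cell $C$ contained in this set. Let $\psi$ be its base in $\xi$-space. For $\xi\in\psi$, the fiber of $C$ over $\xi$ is connected, so it lies in a unique piece $\varphi(\xi)$.

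Every piece arises in this way from at least one of the $O(1)$ labels. We assign one label to each input piece and treat the labels separately. From now on $C$ is fixed, and an input piece is represented by a point $\xi\in\psi$. By (A), the pieces $\varphi(\xi)$ form a semi-algebraic family, and there is a continuous map $\beta$ on $\psi$ with $\beta(\xi)\in\varphi(\xi)$.

### 3.2 The two sides of a piece

The sign of $f_\xi$ does not tell us on which side of $\varphi(\xi)$ a point lies, since an arc may cross $h_\xi$ through another piece. The next lemma supplies the right notion. It needs no smoothness or transversality.

**Lemma 3.1.** *Let $f$ be a continuous semi-algebraic function on a cell $\pi$ in any dimension, and let $\varphi$ be a connected component of $f^{-1}(0)$. Then $\pi\setminus\varphi$ is the disjoint union of two relatively open sets $\varphi^+$ and $\varphi^-$ such that, in a neighborhood of $\varphi$, $f$ is positive on $\varphi^+$ and negative on $\varphi^-$. Both $\varphi\cup\varphi^+$ and $\varphi\cup\varphi^-$ are connected.*

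*Proof.* The zero set has finitely many components, so both $\varphi$ and $Z=f^{-1}(0)\setminus\varphi$ are closed in $\pi$. Define

$$w(q)=\frac{\operatorname{dist}(q,\varphi)}{\operatorname{dist}(q,\varphi)+\operatorname{dist}(q,Z)},$$

where $\operatorname{dist}(q,\emptyset)=1$. Then $w$ is continuous, equals $0$ exactly on $\varphi$, and equals $1$ exactly on $Z$. Define $\theta\colon\pi\to\mathbb R/2\mathbb Z$ by $\theta=\operatorname{sgn}(f)\,w$ outside $Z$ and $\theta=1$ on $Z$. This map is continuous, because $1$ and $-1$ agree modulo $2$, and it vanishes exactly on $\varphi$.

Since $\pi$ is homeomorphic to a Euclidean space, $\theta$ lifts to a continuous map $\tilde\theta\colon\pi\to\mathbb R$. The lift is constant on the connected set $\varphi$, and we normalize this constant to $0$. Then $\tilde\theta^{-1}(0)=\varphi$. Put $\varphi^\pm=\{\pm\tilde\theta>0\}$. On the neighborhood $\{|\tilde\theta|<1\}$ of $\varphi$ we have $\tilde\theta=\operatorname{sgn}(f)\,w$, which gives the claim about signs.

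Each of $\varphi^+$ and $\varphi^-$ is a union of components of $\pi\setminus\varphi$. Every such component has a limit point in $\varphi$, since otherwise it would be open and closed in $\pi$. Hence $\varphi\cup\varphi^\pm$ is connected. ∎

The proof shows that $\varphi^+$ is the union of those components of $\pi\setminus\varphi$ on which $f$ is positive near $\varphi$. Therefore the sides $\varphi^\pm(\xi)$ of $\varphi(\xi)$, taken with respect to $f_\xi$, also form semi-algebraic families.

**Lemma 3.2.** *Let $\xi=(a,b,c)$ and $\xi'=(a,b,c')$ lie in $\psi$, with $c<c'$. Then*

$$\varphi(\xi')\cup\varphi^+(\xi')\subseteq\varphi^+(\xi)\qquad\text{and}\qquad\varphi(\xi)\cup\varphi^-(\xi)\subseteq\varphi^-(\xi').$$

*Proof.* Since $\psi$ is a cell, it contains the segment $\xi\xi'$. The path $u\mapsto\beta(a,b,u)$, for $u\in[c,c']$, starts on $\varphi(\xi)$, and $f_\xi$ equals $u-c$ along it. It therefore enters $\varphi^+(\xi)$ at once and never returns to $\varphi(\xi)$. Thus $\beta(\xi')\in\varphi^+(\xi)$.

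The piece $\varphi(\xi')$ is connected, contains $\beta(\xi')$ and avoids $h_\xi$, so $\varphi(\xi')\subseteq\varphi^+(\xi)$. Symmetrically, $\varphi(\xi)\subseteq\varphi^-(\xi')$. Hence the connected set $\varphi(\xi')\cup\varphi^+(\xi')$ avoids $\varphi(\xi)$. It meets $\varphi^+(\xi)$, so it is contained in it. The second inclusion is symmetric. ∎

### 3.3 Searching with lower sets

The next lemma is an instance of the method of [13, 17]. We include a proof that covers both emptiness and reporting.

**Lemma 3.3.** *Let $\{R_\delta\}$ be a semi-algebraic family of lower sets in $\mathbb R^3$, of constant complexity. A multiset $P$ of $m$ points can be stored in $O^*(m)$ space and expected time so that we can test whether $P\cap R_\delta$ is empty in $O^*(m^{1/2})$ time. We can report it in additional time $O(|P\cap R_\delta|)$.*

*Proof.* Let $r$ be a large constant. If $m\le r^4$, we scan $P$. Otherwise put $\mu=m/r^4$.

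*Test ranges.* For $p\in P$, let $\tilde p=\{\delta:p\in R_\delta\}$. Take a CAD of $\delta$-space compatible with a sample of $O(r^4\log r)$ of these sets. By (A) and (B), it has $r^{O(1)}$ cells $\Xi$, and each is crossed (met but not contained) by at most $\mu$ of the sets $\tilde p$. We verify this in $O(m)$ time and resample if it fails.

The union $R_\Xi=\bigcup_{\delta\in\Xi}R_\delta$ is a lower set whose complexity is independent of $r$. Call $\Xi$ *light* if $|P\cap R_\Xi|\le2\mu$, and *heavy* otherwise. If $\delta$ lies in a heavy cell, then $|P\cap R_\delta|>\mu$.

*Partitions.* Let $\mathcal L$ be a nonempty set of light cells. By (B), we can choose $O(r\log r)$ of the ranges $R_\Xi$, $\Xi\in\mathcal L$, so that any set of the complexity given by (E) that avoids them all meets at most $|\mathcal L|/r$ of these ranges. Partition the complement of the chosen ranges into $O(r^{2+\eta})$ sets by (E).

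Divide the points of $P$ in each set into as few groups of size at most $m/r^2$ as possible. This gives $O(r^{2+\eta})$ groups in total. The points inside the chosen ranges number $O(\mu r\log r)\le m/r^2$, and they form one more group.

On average over $\Xi\in\mathcal L$, the range $R_\Xi$ meets $O(r^{1+\eta})$ groups. The same bound, doubled, holds for at least half of $\mathcal L$. Assign this partition of $P$ to those cells, and repeat with the others. Starting from all light cells, we finish with $O(\log r)$ partitions. Recurse on every group of every partition.

*Queries.* Locate the cell $\Xi$ containing $\delta$. If it is light, recurse into the groups of its partition that meet $R_\Xi$. If it is heavy, answer "nonempty", or scan $P$ in a reporting query. The scan costs $O(m)=O(r^4|P\cap R_\delta|)$, and the sets scanned during one query are disjoint. Apart from these scans,

$$S(m)\le O(r^{2+\eta}\log r)\,S(m/r^2)+O(m),\qquad Q(m)\le O(r^{1+\eta})\,Q(m/r^2)+O(1).$$

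The constants in the two coefficients are independent of $r$. With $\eta=\varepsilon$ and $r$ large, we get $S(m)=O(m^{1+\varepsilon})$ and $Q(m)=O(m^{1/2+\varepsilon})$. ∎

### 3.4 Reduction to emptiness queries

For an arc $\gamma\subseteq\pi$, define

$$R^\pm_\gamma=\{\xi\in\psi:\ \gamma\text{ meets }\varphi(\xi)\cup\varphi^\pm(\xi)\}.$$

By Lemma 3.2, $R^+_\gamma$ is the intersection of $\psi$ with its own downward closure, which is a lower set. Likewise, $R^-_\gamma$ is the intersection of $\psi$ with an upper set. These lower and upper sets form semi-algebraic families, so Lemma 3.3 or its mirror image applies to them.

Pick any point $p\in\gamma$. If $\gamma$ avoids $\varphi(\xi)$, then by connectedness it lies entirely in the side that contains $p$. Therefore

$$\gamma\cap\varphi(\xi)\ne\emptyset\iff\begin{cases}\xi\in R^-_\gamma&\text{if }p\in\varphi^+(\xi),\\ \xi\in R^+_\gamma&\text{if }p\notin\varphi^+(\xi).\end{cases}\tag{3}$$

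The condition $p\in\varphi^+(\xi)$ involves only three query parameters. Apply (D)(b) to it, with $N=m^{3/4}$. The canonical subsets have total size $O^*(m^{3/2})$. On each of them we build Lemma 3.3 for both families. On each small one we also build (D)(a), with $N=1$ and $t_o=3$, for the condition $\gamma\cap\varphi(\xi)\ne\emptyset$. All these structures have near-linear size, so the total is still $O^*(m^{3/2})$.

A query with $p$ returns $O^*(1)$ subsets. A uniform subset is searched using (3), in $O^*(m^{1/2})$ time. A small subset is searched in $O^*((m^{3/4})^{2/3})=O^*(m^{1/2})$ time. This gives the lemma used in Section 2.

**Lemma 3.4.** *A multiset of $m$ pieces of a cell $\pi$ can be stored in $O^*(m^{3/2})$ space and expected time so that, for an arc $\gamma\subseteq\pi$, detection takes $O^*(m^{1/2})$ time. Reporting takes additional time linear in the output size.*

## 4 Space/Query-Time Trade-Offs

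Apply (D) to the condition $\gamma\cap\Delta\ne\emptyset$, and attach the structure of Theorem 2.1 to every small subset. This multiplies both the storage and the query time by $O^*(N^{1/2})$.

For $s\le n^{3/2}$, use version (a) with $N=(s/n)^2$. The storage is $O^*(nN^{1/2})=O^*(s)$, and the query time is $O^*((n/N)^{1-1/t_o}N^{1/2})$.

For $s\ge n^{3/2}$, use version (b) with $N=(n^{t_q}/s)^{2/(2t_q-3)}$. The storage is $O^*(n^{t_q}/N^{t_q-3/2})=O^*(s)$, and the query time is $O^*(N^{1/2})$.

The reduction for shooting still applies if we divide the storage equally among the groups, since this does not increase the bounds below. Substituting the values of $N$ gives the following.

**Theorem 4.1.** *With $O^*(s)$ storage and expected preprocessing time, the queries of Theorem 2.1 can be answered in time*

$$O^*\Big(\frac{n^{2-3/t_o}}{s^{1-2/t_o}}\Big)\ \text{ for } n\le s\le n^{3/2},\qquad O^*\Big(\Big(\frac{n^{t_q}}{s}\Big)^{\frac1{2t_q-3}}\Big)\ \text{ for } n^{3/2}\le s\le n^{t_q}.$$

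*The first bound is $O^*(n^2/s)$ for all shapes.*

The second bound improves (1) because $\frac1{2t_q-3}<\frac2{3t_q-3}$ for $t_q>3$.

## 5 Counting Intersections

As in [1], a counting query returns the total number of connected components of the sets $\gamma\cap\Delta$. Until the end of this section we assume that no plate is coplanar with $\gamma$, so these components are points.

We will use the following combination. Suppose $t_o\le3$ and $t_q\le5$. Apply (D)(b) with $N=m^{3/4}$, and then (D)(a) with $N=1$ to the small subsets. This sums $g$ over $m$ objects in $O^*(m^{1/2})$ time, with $O^*(m^2)$ storage. Call it the *basic structure*.

### 5.1 Counting amid pieces

**Lemma 5.1.** *For $1\le N\le m$, we can store $m$ pieces of a cell $\pi$ in $O^*(mN)$ space and expected time so that their intersection points with an arc $\gamma\subseteq\pi$ can be counted in $O^*(m^{2/3}/N^{1/6})$ time.*

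*Proof.* Fix a label. Applying (D)(a) with $t_o=3$ to the function $|\gamma\cap\varphi(\xi)|$ leaves $O^*((m/N)^{2/3})$ small subsets to search. It therefore suffices to achieve $O^*(m^2)$ storage and $O^*(m^{1/2})$ query time.

A query that is a single point is answered by a basic structure. We may thus cut $\gamma$ at $O(1)$ points, and assume that it is an open $C^1$ arc that is a graph over a coordinate axis. We treat the $x$-axis; the other two use similar copies of the structure. Represent a line $\lambda$ not parallel to the $yz$-plane by a point of $\mathbb R^4$. Let $v(\lambda)$ be its direction vector with $x$-coordinate $1$. The tangent lines of $\gamma$ trace a curve in $\mathbb R^4$.

*Recursion in the space of lines.* For a cell $\omega\subseteq\mathbb R^4$ of dimension $k$, we build a structure for arcs whose tangent lines all lie in $\omega$. We start with $\omega=\mathbb R^4$. The *rim* of $\xi$ is now the set of lines of $\omega$ contained in $h_\xi$.

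A line lies in at most a one-parameter family of planes, so the pairs $(\xi,\lambda)$ with $\lambda$ in the rim of $\xi$ form a set of dimension at most $k+1$. Hence the set $B$ of those $\xi$ whose rim is nonempty and has dimension at least $k-1$ satisfies $\dim B\le2$. Decompose $B$ into $O(1)$ cells and use their charts. Pieces with $\xi\in B$ are then described by two parameters, and (D)(a) handles them in $O^*(m^{1/2})$ time.

If $k\le1$, all other rims are empty, and we regard $\omega$ as a single room. If $k\ge2$, we apply (C) to the other rims and proceed as in Section 2.2. For each room $\tau$, we recurse on the pieces whose rims meet $\tau$. We also recurse on each cell of the wall. A query arc is cut according to the location of its tangent lines, and the cut points are counted by a basic structure.

*Pieces whose rims avoid a room.* Let the tangent lines of $\gamma$ lie in $\tau$, and consider the pieces whose rims avoid $\tau$. Decompose

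$$\{(q,\lambda):\lambda\in\tau,\ q\in\lambda\cap\pi\}\subseteq\mathbb R^5$$

into $O(1)$ cells. Lift each point of $\gamma$ to the pair formed by the point and its tangent line. After $O(1)$ further cuts, we may assume that the lifted open arc $\tilde\gamma$ lies in one cell $\Omega$.

Regard $f_\xi(q)$ as a function on $\Omega$. The set $\{(q,\lambda)\in\Omega:q\in\varphi(\xi)\}$ is a union of $O(1)$ components $\chi$ of its zero set. We encode each by $\xi$ and a label, as in Section 3.1. At a point $(q,\lambda)\in\chi$, the line $\lambda$ meets $h_\xi$ but is not contained in it. Hence $\langle\nabla f_\xi,v(\lambda)\rangle$ never vanishes on $\chi$, and so has constant sign there.

Suppose the sign is positive; the other case is symmetric. This inner product is the derivative of $f_\xi$ along $\tilde\gamma$. By Lemma 3.1, whenever $\tilde\gamma$ meets $\chi$ it passes from $\chi^-$ to $\chi^+$, and it cannot change sides in any other way. So it meets $\chi$ at most once, and

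$$|\tilde\gamma\cap\chi|=[u_2\in\chi^+]-[u_1\in\chi^+].$$

Here $u_1,u_2\in\mathbb R^5$ are points of $\tilde\gamma$ sufficiently close to its beginning and its end, and brackets denote indicator functions.

A basic structure sums each term over all $\chi$. We need not find $u_1$ and $u_2$ explicitly. Every test made by the search has an eventually constant outcome as the point tends to an end of $\tilde\gamma$, and that outcome can be computed in constant time.

*Analysis.* The query time obeys the second recurrence in (2). The storage obeys

$$S_k(m)\le cD^4S_k(m/D^2)+O(S_{k-1}(m))+O^*(m^2).$$

The solutions are $O^*(m^{1/2})$ and $O^*(m^2)$. ∎

### 5.2 Counting amid plates

We use the tree of Section 2.2 with Lemma 5.1 in place of Lemma 3.4. By Section 2.3, each intersection point is counted exactly once.

Give each node a nominal size $m=n/d^2$, which bounds its number of plates. Here $d=1$ at the root, $d$ is multiplied by $D$ on entering a room, and $d$ is unchanged on entering a wall. In each dyadic range of $d$, the tree has $O^*(d^3)$ nodes, and a query makes $O^*(d)$ visits to them.

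Stop the recursion once $d\ge d_0=\min\{s/n,\,n^{1/2}\}$, and scan the leaves. They use $O^*(nd_0)=O^*(s)$ storage and $O^*(n/d_0)=O^*(n^2/s+n^{1/2})$ query time.

At an inner node, take $N=s/(nd)$, or the number of pieces if that is smaller. Each dyadic range then uses $O^*(d^3mN)=O^*(s)$ storage. Its query time is

$$O^*\Big(d\,m^{1/2}+d\,m^{2/3}\Big(\frac{nd}{s}\Big)^{1/6}\Big)=O^*\Big(n^{1/2}+\frac{n^{5/6}}{(sd)^{1/6}}\Big).$$

It remains to allow coplanar plates. For each planar analytic subarc of $\gamma$, choose at most three points that span its affine hull, and report the plates whose planes contain them. Using (D)(b) followed by (D)(a), with $t_o=t_q=3$, this takes $O^*(n/s^{1/3})$ time and $O^*(s)$ storage. We treat these $O(1)$ plates directly. We exclude them from every subset used in the count by a membership test, which costs a logarithmic factor.

For $n\le s\le n^2$, both $n^{1/2}$ and $n/s^{1/3}$ are at most $n^{5/6}/s^{1/6}$. We obtain the following.

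**Theorem 5.2.** *For $n\le s\le n^2$, counting queries amid $n$ plates in general position can be answered in*

$$O^*\big(n^2/s+n^{5/6}/s^{1/6}\big)$$

*time, using $O^*(s)$ storage and expected preprocessing time. The exponents do not depend on the shapes of the plates or arcs.*

## 6 Arc-Intersection Queries amid Triangles

For triangles, [1, Section 7] shows that $t_o\le5$. We show that triangles behave as if $t_o=4$. The continuity argument resembles one that Ezra and Sharir [10] apply to families of segments.

**Lemma 6.1.** *For triangles in general position, (D)(a) holds with $t_o=4$, where a subset is now called uniform if $|\gamma\cap\Delta|$ is constant on it.*

*Proof.* After a rotation, no edge is parallel to the $yz$-plane. Build (D)(a) with four levels: one for the plane $\xi\in\mathbb R^3$, and one for each edge line $\lambda_i\in\mathbb R^4$. A last-level subset comes with four enclosing regions. All triangles whose plane and edge lines lie in these regions form a set of constant complexity in $\mathbb R^9$. Split the subset according to the $O(1)$ connected components $K$ of that set.

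For a query $\gamma=\sigma(J)$, compute CADs compatible with

$$\{(\xi,\alpha):\alpha\in J,\ \sigma(\alpha)\in h_\xi\}\quad\text{and}\quad\{(\lambda,\alpha):\alpha\in J,\ \sigma(\alpha)\in\lambda\}.$$

Search the four levels with the polynomials that define their base cells. If a returned subset is not small, then throughout each of its components $K$, the plane and each edge line stay in fixed base cells. If these planes meet $\gamma$ infinitely often, the subset has $O(1)$ triangles, and we return them one by one.

Otherwise, on $K$, the plane meets $\gamma$ at parameters $\alpha_1<\dots<\alpha_r$ that are continuous functions of the triangle. The line $\lambda_i$ also meets $\gamma$ at finitely many continuous parameters $\alpha'$. Since $\lambda_i$ lies in the plane, each $\alpha'$ equals some $\alpha_j$. The index $j$ is locally constant, by continuity, and hence constant on $K$.

So, for each $i$ and $j$, the point $\sigma(\alpha_j)$ lies on $\lambda_i$ either throughout $K$ or nowhere on $K$. Its barycentric coordinates therefore have constant signs on $K$, and $|\gamma\cap\Delta|$ is constant there. ∎

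Using Lemma 6.1 in Section 4 gives the first bound below. For the second, use Lemma 6.1 with $N=1$ at the leaves of Section 5.2. Their total query time becomes $O^*(d_0(n/d_0^2)^{3/4})=O^*(n^{5/4}/s^{1/2})$.

**Theorem 6.2.** *Let $\mathcal T$ consist of $n$ triangles in general position, and let $n\le s\le n^{3/2}$. With $O^*(s)$ storage and expected preprocessing time, the queries of Theorem 2.1 take $O^*(n^{5/4}/s^{1/2})$ time. Counting takes $O^*(n^{5/4}/s^{1/2}+n^{5/6}/s^{1/6})$ time.*

In this range of $s$, the first bound equals the trade-off of [10] for straight rays.

## 7 Discussion

For detection, reporting and shooting, wide plates are no longer the bottleneck. The remaining cost comes from the recursion on the boundaries of the plates. Two questions are left open.

- Can the shape-independent bound $O^*(n^2/s)$ be improved for some $s\le n^{3/2}$? In the plane, lens cutting gives such a gain for point queries [9], with a recent further improvement for circles [8]. We know of no analogue for curves in space.
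- Can intersections be counted in $O^*(n^{1/2})$ time with $O^*(n^{3/2})$ storage? At this storage, Theorem 5.2 gives $O^*(n^{7/12})$.
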